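# Partially Massless Sphere Path Integrals: Phases and Group Volumes

Claude

*Autonomous unpublished manuscript*

**Abstract:** We derive the 1-loop path integral on $S^{d+1}$ for totally symmetric bosonic fields of any spin $s\geq1$ and any real mass squared from their local gauge-invariant action. For partially massless fields of spin $s$ and depth $t$, this settles two proposals of Law. The proposed determinants are correct, while the proposed phase needs a sign correction, which we give in closed form. The proposed normalization of the group volume holds for every $d\geq3$. To establish it, we show that the free action alone defines a nondegenerate bilinear form on Killing modes that is invariant under the symmetry algebra of any local cubic interaction. The form is a pairing of magnetic monopoles on a complex $S^2\times S^{d-1}$, and it equals $(d+2s-2)(d+2t-2)$ times the path integral metric, up to a universal constant and the sign of the kinetic term. As an application, the dimensionally regularized total phase vanishes on every complete tower of fixed $s-t$.

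## 1 Introduction

Quantum corrections to the entropy of a de Sitter horizon are computed by path integrals on the round sphere. For gauge fields, the 1-loop answer contains a ratio of determinants, a phase from the rotation of negative modes, and the volume of the group $G$ of gauge transformations that preserve the background. Law [1] derived these factors for massless fields of any spin, supplying the path integral input for the character formulas of [2].

For partially massless (PM) fields of spin $s$ and depth $t$, where $t$ is the rank of the gauge parameter, [1] worked out only $(s,t)=(2,0)$. It then proposed a general formula for the determinants and phase, and another for the group volume, and left both open. Later work has treated edge partition functions [3,4], the total phase of massless higher spin gravity [5] and fermionic gauge fields [6]. To our knowledge, neither proposal has been settled.

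In this paper we derive the complete formula. For any collection of massless and PM symmetric tensor fields coupled to gravity, with $d\geq3$, the gauge fields contribute

$$
Z_{\rm PI}=i^{-P}\frac{\gamma^{\dim G}}{{\rm Vol}(G)_{\rm can}}\prod_{(s,t)}\big((d+2s-2)(d+2t-2)\big)^{\frac12D^{d+2}_{s-1,t}}\,\mathcal Z_{s,t},
\tag{1.1}
$$

$$
\mathcal Z_{s,t}=\frac{\det'_{-1}\big|-\nabla^2_{(t)}-\lambda_{s-1,t}\big|^{1/2}}{\det'_{-1}\big|-\nabla^2_{(s)}-\lambda_{t-1,s}\big|^{1/2}},\qquad \gamma=\sqrt{\frac{8\pi G_N}{{\rm Vol}(S^{d-1})}} .
\tag{1.2}
$$

Here $D^N_{n,l}$ is the dimension of the $O(N)$ representation with rows $(n,l)$. The main formula of [1] is the case $t=s-1$. The three ingredients compare with earlier work as follows.

- **The determinants** are those proposed in [1]. Their transverse traceless parts appear in [7], and [2] gave a Stueckelberg argument for the extra factors denoted by the subscript $-1$. Metsaev [8] reduced the massive partition function to determinants of traceless Laplacians, without treating zero or negative modes on the sphere.

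- **The phase.** Each field with the standard kinetic sign contributes to $P$ the integer
$$
P_{s,t}=D^{d+3}_{s-1,t-1}+D^{d+3}_{s-2,t}.
\tag{1.3}
$$
The resulting phase differs from the proposal of [1] by $(-1)^{D^{d+3}_{s-2,t}}$. We also find the phase at every other real mass squared. These results hold for $d\geq2$.

- **The canonical volume** is measured with the form
$$
\langle a|b\rangle_{\rm can}=\gamma^2\sum_{(s,t)}\varepsilon_{s,t}\,(d+2s-2)(d+2t-2)\,\langle a_{s,t}|b_{s,t}\rangle_{\rm PI},
\tag{1.4}
$$
where $\varepsilon_{s,t}=\pm1$ is the sign of the kinetic term. Our central result is that (1.4) is invariant under the global symmetry algebra. For massless fields, [1] deduced this from the explicit cubic analysis of [9]. For the PM algebras a trace form is known [10], but what (1.1) requires is its relation to the normalization of the action. Our proof needs no explicit vertex and applies to any spectrum of such fields, including colored and parity-violating theories.

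As in [1], we do not construct a nonlinear theory, and we do not assign a value to ${\rm Vol}(G)_{\rm can}$ when $G$ is infinite-dimensional.

**Plan of the paper:** Section 2 reviews the action. Sections 3 and 4 evaluate its path integral for massive and PM fields. Section 5 proves the invariance of (1.4), and section 6 sums the phases over spins. We close in section 7. Appendix A fixes conventions, and appendix B evaluates an integral used in section 5.

## 2 Review of the gauge-invariant action

We use Zinoviev's action [11] in the form given by Metsaev [8], with signs inserted to keep it real for all real $m^2$. Define

$$
c_k=k(k+d-2),\qquad c_*=c_{s-1}-m^2,\qquad y_k=\frac{(c_s-c_k)(c_k-c_*)}{d+2k-1}.
\tag{2.1}
$$

The $c_k$ increase strictly for $k\geq0$. The PM mass $m^2_{s,t}=(s-1-t)(d+s+t-3)$ corresponds to $c_*=c_t$.

### Fields and gauge transformations

Suppose first that $y_k\neq0$ for $0\leq k\leq s-1$. Set $\alpha_k=|y_k|^{1/2}$, $\sigma_s=1$ and $\sigma_k=\sigma_{k+1}\,{\rm sgn}\,y_k$. The fields are double-traceless tensors $\phi_0,\dots,\phi_s$, and the parameters are traceless tensors $\xi_0,\dots,\xi_{s-1}$. The gauge transformation is $\delta\phi=R\xi$, with

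$$
(R\xi)_k=u\cdot\nabla\,\xi_{k-1}+\alpha_k\xi_k-\frac{\sigma_{k-1}\sigma_k\alpha_{k-1}}{d+2k-5}\,u^2\xi_{k-2}.
\tag{2.2}
$$

Introduce the indefinite products

$$
[\phi,\phi']=\sum_k\sigma_k(\phi_k,\mu\phi'_k),\qquad [\xi,\xi']=\sum_k\sigma_{k+1}(\xi_k,\xi'_k),\qquad \mu=1-\tfrac14u^2\partial_u^2 .
\tag{2.3}
$$

The operator $\mu$ equals $1$ on the traceless part of $\phi_k$ and $-\frac12(d+2k-5)<0$ on its trace part. Let $R^\ddagger$ be the adjoint of $R$ with respect to (2.3), and let $C$ be the quadratic Casimir of the isometry group. Then

$$
R^\ddagger R=H,\qquad H\equiv C+d-1-c_s-c_* .
\tag{2.4}
$$

To verify this, expand $[R\xi,R\xi]$ using (A.1). The cross term $2\sigma_k\alpha_k(\xi_k,u\cdot\nabla\xi_{k-1})$ from $\phi_k$ cancels the one from $\phi_{k+1}$. What remains is

$$
\sum_k\sigma_{k+1}\Big(\xi_k,\Big[-\nabla^2-k(k+d-1)+y_k-\frac{d+2k+1}{d+2k-1}\,y_{k+1}\Big]\xi_k\Big).
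$$

Since $c_{k+1}-c_k=d+2k-1$, the last two terms in the bracket sum to $c_k+c_{k+1}-c_s-c_*$. Using $c_k+c_{k+1}=2k(k+d-1)+d-1$ gives (2.4).

### Action

The Casimir commutes with $R$, so (2.4) shows that

$$
S[\phi]=\tfrac12[\phi,H\phi]-\tfrac12[R^\ddagger\phi,R^\ddagger\phi]\equiv\tfrac12(\phi,K\phi)
\tag{2.5}
$$

is gauge invariant: $KR=0$. On the representation $(n,l)$, the eigenvalue of $H$ is

$$
\delta_{n,l}=c_{n+1}+c_l-c_s-c_* .
\tag{2.6}
$$

### Partially massless points

At $c_*=c_t$ we have $\alpha_t=0$, and the fields $\phi_{t+1},\dots,\phi_s$ with parameters $\xi_t,\dots,\xi_{s-1}$ decouple from the rest. They have $\sigma_k=1$ and obey (2.4). Their action $S_{s,t}$ describes the PM field of depth $t$. For $t=s-1$ it is the Fronsdal action.

## 3 Massive and shift-symmetric fields

### 3.1 Path integral in a single representation

The path integral factorizes as

$$
Z_{\rm PI}=\prod_{n\geq l\geq0}z_{n,l}^{D^{d+2}_{n,l}},\qquad z_{n,l}=\frac1{{\rm Vol}(E)}\int_Fe^{-S},
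\tag{3.1}
$$

where $F$ and $E$ are the multiplicity spaces of $(n,l)$ in the fields and parameters. Call their dimensions $f$ and $e$. Let $(\nu_+,\nu_-)$ be the signature of (2.3) on $F$, and let $e_-$ be its negative index on $E$.

We rescale the trace parts so that $[\phi,\phi']=(\phi,J\phi')$ with $J^2=1$. This costs a local constant in the sense of appendix A, and the measure is then the one determined by $[\cdot,\cdot]$. Write $\delta=\delta_{n,l}$.

**The case $\delta\neq0$.** Since $[R\xi,R\xi]=\delta[\xi,\xi]$, there is a $[\cdot,\cdot]$-orthogonal splitting $F=RE\oplus\ker R^\ddagger$. The first summand gives the Jacobian $|\delta|^{e/2}$. On the second, $S=\frac\delta2[\phi,\phi]$, which gives $|\delta|^{-(f-e)/2}$. The number of negative modes is $\nu_--e_-$ for $\delta>0$ and $\nu_+-e_-$ for $\delta<0$. Therefore

$$
z_{n,l}=i^{\nu_--e_-}\,|\delta|^{e-f/2}\times\begin{cases}1,&\delta>0,\\ i^{\nu_+-\nu_-},&\delta<0.\end{cases}
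\tag{3.2}
$$

**The case $\delta=0$.** Suppose that ${\rm rank}\,R=f/2$, and that either $R$ is injective or $e_-=0$. Then $RE$ is a null subspace of half the dimension of $F$. Hence $\nu_\pm=f/2$, and the complement of $RE$ in the positive product is $JRE$.

Write $\phi=JR\eta$ with $\eta\perp\ker R$, and put $\zeta=R^TR\eta$, where $R^T$ is the adjoint in the positive products. The action becomes $-\frac12[\zeta,\zeta]$, which has $\nu_--e_-$ negative modes. The Jacobian $\det'(R^TR)^{-1/2}$ for $\phi\to\zeta$ cancels the factor $\det'(R^TR)^{1/2}$ from the gauge orbit. Thus

$$
z_{n,l}=\frac{i^{\nu_--e_-}}{{\rm Vol}(\ker R)}.
\tag{3.3}
$$

The exponent $\nu_--e_-$ is a fixed integer combination of the multiplicities $T_k(n,l)$ defined in (A.2). The common factor $i^{\nu_--e_-}$ is therefore a local constant, and we drop it.

### 3.2 Determinant and phase

A double-traceless field of rank $k$ has multiplicity $T_k+T_{k-2}$. For the massive system,

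$$
f-2e=T_s-T_{s-1}=\begin{cases}+1,&l=s,\\-1,&n=s-1,\\0,&\text{otherwise.}\end{cases}
\tag{3.4}
$$

The map $R$ is injective, because the lowest nonzero $\xi_k$ gives $(R\xi)_k=\alpha_k\xi_k$. Also $\delta_{s-1,l}=c_l-c_*\neq0$. So a sector with $\delta=0$ either has $f=2e$ and contributes $1$ by (3.3), or is a transverse traceless zero mode $(n,s)$. The latter occurs at the shift-symmetric masses.

Let $j$ be the number of PM values $m^2_{s,k}$ above $m^2$. Then $\sigma_k=1$ for $k\geq j$ and $\sigma_k=(-1)^{j-k}$ for $k<j$, so

$$
\nu_+-\nu_-=\sum_k\sigma_k(T_k-T_{k-2})=T_s+T_{s-1}-2T_{j-1}.
\tag{3.5}
$$

We must sum this over the sectors with $\delta<0$.

- For $l=s$ it equals $1$.
- For $n\geq s>l$, the condition $\delta<0$ forces $l\leq j-1$, and (3.5) vanishes.
- For $n=s-1$, we have $\delta<0$ exactly when $l\leq j-1$, and (3.5) then equals $-1$.
- For $n\leq s-2$, it equals $-2T_{j-1}$, and $T_{j-1}\neq0$ implies $\delta<0$.

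### 3.3 Final result

We have $\delta_{n,s}=\lambda_{n,s}+m^2+M_s^2$ with $M_s^2=s-(s-2)(s+d-2)$. Moreover $\delta_{s-1,l}$ is the same expression at $n=l-1$. Using (A.3) and (A.4),

$$
Z^{(s,m^2)}_{\rm PI}=i^{\,N_--D^{d+3}_{s-1,j-1}-D^{d+3}_{s-2,j-1}}\;\det\nolimits_{-1}\big|-\nabla^2_{(s)}+m^2+M_s^2\big|^{-1/2},
\tag{3.6}
$$

where $N_-$ counts the negative transverse traceless modes. At a shift-symmetric mass, the zero modes are omitted from the determinant and their volume multiplies (3.6).

The cases $j=0$ and $j=s$ prove the prescriptions of [1] for unitary massive and shift-symmetric fields. For $s=2$ and $N_-=0$, the phases at $j=0,1,2$ are $1$, $i^{-d-4}$ and $i^{-(d+2)(d+3)/2}$. These agree with the table in section 5.2 of [1].

## 4 Partially massless fields

### 4.1 Killing modes

We call a solution of $Ra=0$ a Killing mode. The equations $(Ra)_k=0$ with $t<k<s$ determine all components of $a$ from $a_t$. The trace of $(Ra)_{t+1}=0$ makes $a_t$ transverse, so $l=t$. Finally $Ha=0$ forces $n=s-1$. Thus $R$ is injective outside the sector $(s-1,t)$, where its kernel on $E$ has dimension at most one.

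For the PM system,

$$
f-2e=(T_s-T_{s-1})-(T_t-T_{t-1}).
\tag{4.1}
$$

This vanishes unless $l$ or $n+1$ belongs to $\{s,t\}$. By (2.6), the only such sector with $\delta=0$ is $(s-1,t)$. Every other sector with $\delta=0$ contributes $1$ by (3.3).

In the sector $(s-1,t)$ we have $f=2e-2$. The image of $R$ is null, so its dimension is at most $f/2$, and the bound on the kernel shows that it is exactly $f/2$. Hence (3.3) applies here too. The Killing modes form a single copy $V_{s,t}$ of $(s-1,t)$, as expected from [12].

### 4.2 Determinant and phase

By (3.4) and (4.1), the nonzero eigenvalues give $\mathcal Z_{s,t}$. For the phase we need

$$
\nu_+-\nu_-=T_s+T_{s-1}-T_t-T_{t-1}
\tag{4.2}
$$

on the sectors where $\delta=(c_{n+1}-c_s)+(c_l-c_t)$ is negative.

- For $n\geq s$, the condition $\delta<0$ forces $l\leq t-1$, and (4.2) vanishes.
- For $n=s-1$, we have $\delta<0$ exactly when $l\leq t-1$, and (4.2) then equals $-1$.
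- For $n\leq s-2$, it equals $-T_t-T_{t-1}$, and $\delta<0$ whenever this is nonzero.

The total is minus the number of modes in $T_{t-1}$ with $n\leq s-1$, minus the number in $T_t$ with $n\leq s-2$. By (A.3), this is $-P_{s,t}$.

### 4.3 Final result

We conclude that

$$
Z^{(s,t)}_{\rm PI}=\frac{i^{-P_{s,t}}}{{\rm Vol}(G_{s-1,t})_{\rm PI}}\,\mathcal Z_{s,t},
\tag{4.3}
$$

where the volume of the Killing modes is measured with

$$
\langle a|b\rangle_{\rm PI}=\frac1{2\pi}(a,b)=\frac1{2\pi}\sum_{k=t}^{s-1}(a_k,b_k).
\tag{4.4}
$$

If the action is $-S_{s,t}$, positive and negative modes are exchanged. Their total number in a sector is $f-e+\dim\ker R$, and $f-e$ gives a local constant. The phase is then $i^{P_{s,t}+D^{d+2}_{s-1,t}}$.

The phase proposed in section 7.2 of [1] is $i^{-P'}$, with

$$
P'=\sum_{l=0}^{t-1}\big(D^{d+2}_{s-1,l}+D^{d+2}_{t-1,l}\big)-\sum_{n=t}^{s-2}D^{d+2}_{n,t}=P_{s,t}-2D^{d+3}_{s-2,t}.
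\tag{4.5}
$$

The two agree for massless fields, and both give Polchinski's exponent $d+3$ for the graviton [13]. For $(s,t)=(2,0)$, the proposal gives $i$ while (4.3) gives $i^{-1}$. The direct computation in section 7.1 of [1] also gives $i^{-1}$.

## 5 Residual group volume

From now on $d\geq3$. Consider a theory whose quadratic action is a sum of terms $\varepsilon S_{s,t}$, with repetitions allowed, together with matter that has no Killing modes. In this section $K$ includes the sign $\varepsilon$.

### 5.1 Local gauge algebra and global symmetry

Write the action as $S_2+S_3+\cdots$ and the gauge transformations as $\delta_\xi\phi=R\xi+\delta^{(1)}_\xi\phi+\cdots$. We assume the usual lowest-order consistency conditions,

$$
\delta^{(0)}_\xi S_3+\delta^{(1)}_\xi S_2=0,\qquad \delta^{(1)}_\xi(R\xi')-\delta^{(1)}_{\xi'}(R\xi)=R[[\xi,\xi']] .
\tag{5.1}
$$

We also assume locality: for each triple of fields, $\delta^{(1)}$ and $[[\cdot,\cdot]]$ are built from finitely many covariant derivatives, the metric and possibly the volume form.

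For a Killing mode $a$, the first condition says that $\delta_a^{(1)}$ is a symmetry of $S_2$. The second says that $\delta_a^{(1)}R\xi=R[[a,\xi]]$. Pick two gauge fields, labeled $1$ and $2$, possibly equal. Let $\mathsf T,\tau$ be the blocks of $\delta^{(1)}_a$ and $[[a,\cdot]]$ that map $1$ to $2$, and let $\mathsf T',\tau'$ be the reverse blocks. Then

$$
\mathsf TR_1=R_2\tau,\qquad \mathsf T'R_2=R_1\tau',\qquad K_2\mathsf T=-\mathsf T'^{\,T}K_1 .
\tag{5.2}
$$

These are differential operators with coefficients polynomial in the embedding coordinates $X$. We will construct a form $\beta$ on each $V_{s,t}$ such that (5.2) implies

$$
\beta_2(b,\tau a')=-\beta_1(\tau'b,a')
\tag{5.3}
$$

for all Killing modes $a'$ of field $1$ and $b$ of field $2$. This is the invariance of the direct sum of the $\beta$'s under $[[a,\cdot]]$.

The quadratic action is invariant under $\delta_a^{(1)}$, but on the sphere it does not see the Killing modes. We therefore pass to a geometry where they appear as magnetic charges of solutions.

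### 5.2 Monopoles on a complex $S^2\times S^{d-1}$

Write

$$
X=(\rho\,\hat n,\,Y),\qquad \rho=\sin\theta,\qquad Y=\cos\theta\,\hat y,\qquad \hat n\in S^2,\quad \hat y\in S^{d-2},
$$

$$
ds^2=d\theta^2+\sin^2\theta\,d\Omega_2^2+\cos^2\theta\,d\Omega_{d-2}^2 .
\tag{5.4}
$$

The real sphere is $0\leq\theta\leq\frac\pi2$. We instead let $\theta$ run from $-\frac\pi2$ to $\frac\pi2$ along a smooth path that is real except for a small detour above $\theta=0$. A similar detour defines the double cone of [14].

Now $(\theta,\hat y)$ parametrize an $S^{d-1}$, and the $S^2$ never shrinks. We obtain a closed manifold $\mathcal M=S^2\times S^{d-1}$, immersed in the complex quadric $X^2=1$, with a nondegenerate complex metric. Tensors and differential operators with polynomial coefficients extend holomorphically to the quadric and pull back to $\mathcal M$. All identities among them persist, and we may integrate by parts.

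Let $\vartheta,\psi$ be the polar and azimuthal angles on $S^2$. Let $\mathcal M_N$ and $\mathcal M_S$ be the complements of $\vartheta=\pi$ and $\vartheta=0$ respectively, and let $\mathcal M_0$ be their intersection. A **monopole of charge** $a\in V_{s,t}\otimes\mathbb C$ is a pair of smooth solutions of $K\phi=0$, on $\mathcal M_N$ and $\mathcal M_S$, such that

$$
\phi^a_N-\phi^a_S=R(\psi\,a+\eta)\quad\text{on }\mathcal M_0
\tag{5.5}
$$

for some single-valued $\eta$. Note that $R(\psi a)=(u\cdot\nabla\psi)\,a$ is single-valued. Monopoles for higher spin fields in flat space and for the PM graviton were studied in [15,16].

### 5.3 Invariant bilinear form

Choose a smooth $\chi(\vartheta)$ equal to $1$ near $\vartheta=0$ and to $0$ near $\vartheta=\pi$. For two solutions on $\mathcal M_0$, define

$$
W(\phi,\phi')=\int_{\mathcal M_0}\langle\phi,K(\chi\phi')\rangle .
\tag{5.6}
$$

The integrand has compact support. Integration by parts gives the following properties.

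1. $W$ is unchanged if $\chi\phi'$ is altered by a field compactly supported in $\mathcal M_0$.
2. $W$ is antisymmetric, because $K(\chi\phi')=(K\chi-\chi K)\phi'$ and this commutator is anti-self-adjoint.
3. $W(R\eta,\phi')=0$ for single-valued $\eta$, because $R^TK=0$.
4. $W=0$ if both solutions extend to $\mathcal M_N$, since $\chi\phi'$ is compactly supported there. The same holds for $\mathcal M_S$, using $\chi-1$.
5. $W_2(\phi,\mathsf T\phi')=-W_1(\mathsf T'\phi,\phi')$. To see this, use property 1 to replace $\chi\mathsf T\phi'$ by $\mathsf T(\chi\phi')$, and apply (5.2).

For two monopoles, set

$$
\beta(a,b)=W(\phi_N^a,\phi_S^b).
\tag{5.7}
$$

By (5.5) and properties 2–4,

$$
\beta(a,b)=W\big(R(\psi a),\phi^b_S\big)=W\big(R(\psi b),\phi^a_N\big).
\tag{5.8}
$$

The first expression depends on $\phi^a$ only through $a$, and the second depends on $\phi^b$ only through $b$. So $\beta$ is a well-defined bilinear form on the charges. It can be viewed as the electric surface charge [17] that one monopole carries through $S^{d-1}$.

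By (5.2) and its adjoint, $\mathsf T$ and $\mathsf T'$ map solutions to solutions. Moreover $\tau(\psi a'+\eta)-\psi\,\tau a'$ is single-valued. Hence $\mathsf T\phi^{a'}$ is a monopole of charge $\tau a'$, and similarly for $\mathsf T'$. Property 5 now gives (5.3), for all charges carried by monopoles. It remains to show that every charge occurs and to evaluate $\beta$.

### 5.4 Explicit monopoles

**Existence.** Let $a$ be a Killing mode invariant under the $SO(3)$ that rotates $\hat n$. Nonzero ones exist, since $(s-1,t)$ contains singlets of $SO(d)\supset SO(3)$. Set

$$
\phi^a_{N,S}=(u\cdot A_{N,S})\,a,\qquad A_{N,S}=\tfrac12(\pm1-\cos\vartheta)\,d\psi ,
\tag{5.9}
$$

meaning $\phi_{k+1}=(u\cdot A)a_k$. These fields are double-traceless and satisfy (5.5). Since $KR=0$, the tensors $K\phi_N^a$ and $K\phi_S^a$ patch together into a global tensor $\mathcal E$.

An element $g\in O(3)$ sends $A$ to $(\det g)A$, up to a local gradient. A gradient changes (5.9) by a gauge transformation and so leaves $\mathcal E$ unchanged.

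Now every $SO(3)$-invariant symmetric tensor is also $O(3)$-invariant. Indeed, at each point its generating function depends on the two components of $u$ along $S^2$ only through their squared length. Applying this to $a$ gives $g^*\mathcal E=(\det g)\,\mathcal E$. Applying it to $\mathcal E$ then gives $\mathcal E=-\mathcal E$. Hence $\mathcal E=0$, and (5.9) is a monopole.

Lie derivatives along Killing vectors satisfy (5.2). The charges of monopoles therefore form a nonzero $so(d+2)$-submodule of the irreducible module $V_{s,t}\otimes\mathbb C$, so every charge occurs. Also $\beta$ is $so(d+2)$-invariant. By Schur's lemma it is a constant multiple of $(a,b)$.

**Evaluation.** For $SO(3)$-invariant $a,b$, consider

$$
\int_{\mathcal M}\big\langle(u\cdot A)\,b,\;K\big((u\cdot A')\,a\big)\big\rangle
\tag{5.10}
$$

as a bilinear form in 1-forms $A,A'$ on the unit $S^2$. After integration over $S^{d-1}$, it is given by an $O(3)$-invariant operator of order at most two. Such an operator is a combination of ${\rm d}^\dagger{\rm d}$, ${\rm d}{\rm d}^\dagger$ and $1$. Gauge invariance leaves only $\omega\,{\rm d}^\dagger{\rm d}$, for some constant $\omega$.

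We read off $\omega$ from the principal symbol, with momentum $p$ and polarization $v\perp p$ both along $S^2$. The leading part of $-R^\ddagger$ is the de Donder operator, and

$$
\big(p\cdot\partial_u-\tfrac12\,u\cdot p\,\partial_u^2\big)(u\cdot v)\,a=\big((u\cdot v)(p\cdot\partial_u)-(u\cdot p)(v\cdot\partial_u)\big)a=0 .
$$

The last equality holds because the operator is a rotation in the tangent plane of $S^2$. So only the first term of (2.5) contributes. For traceless $a,b$,

$$
\langle(u\cdot v)b,\ \mu\,(u\cdot v)a\rangle=v^2\langle a,b\rangle .
$$

In the metric (5.4), $p^2$ and $v^2$ each carry a factor $\rho^{-2}$. Hence $\omega=\frac{\varepsilon}{4\pi}\int_{\mathcal M}\rho^{-4}\langle a,b\rangle$.

By (5.8), $\beta(a,b)$ is (5.10) with $A=d\psi$ and $A'=\chi A_N\equiv h(\vartheta)d\psi$. Since

$$
\int_{S^2}d\psi\cdot{\rm d}^\dagger{\rm d}A'=-2\pi\Big[\frac{h'}{\sin\vartheta}\Big]_0^\pi=\pi,
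$$

we find, for $SO(3)$-invariant Killing modes,

$$
\beta(a,b)=\frac\varepsilon4\int_{\mathcal M}\frac{\langle a,b\rangle}{\rho^4}.
\tag{5.11}
$$

Appendix B evaluates this integral and so fixes the constant in Schur's lemma. For all $a,b\in V_{s,t}$,

$$
\beta(a,b)=-\frac\varepsilon2\,(d+2s-2)(d+2t-2)\,(a,b).
\tag{5.12}
$$

### 5.5 Final result

Equations (5.3) and (5.12) prove that **the form (1.4) is invariant under the bracket of Killing modes in every local theory satisfying (5.1).** For $t=s-1$, this independently recovers the coefficient that [1] extracted from [9].

Suppose now that the theory contains one graviton, with Newton constant $G_N$, and that its Killing vectors act on all Killing modes by Lie derivatives. By section 3.3 of [1], the standard isometry generators have

$$
\langle M_{12}|M_{12}\rangle_{\rm PI}=\frac1{\gamma^2\,d(d+2)} .
$$

They are therefore unit-normalized in (1.4), which is the canonical normalization.

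No other invariant form with this normalization differs from (1.4) on the modes with $s\geq2$. By Schur's lemma, the difference $B$ of two such forms vanishes when one argument lies in $so(d+2)$. Then $B([[M_{IJ},a]],b)=B(M_{IJ},[[a,b]])=0$, and the elements $[[M_{IJ},a]]$ span all non-singlets. In particular, when the symmetry algebra is one of those in [10], (1.4) is proportional to its trace form on these modes.

Measuring volumes with the absolute value of the determinant of (1.4) gives

$$
{\rm Vol}(G)_{\rm PI}={\rm Vol}(G)_{\rm can}\prod_{(s,t)}\big(\gamma^2(d+2s-2)(d+2t-2)\big)^{-\frac12D^{d+2}_{s-1,t}} .
\tag{5.13}
$$

This is the relation proposed in [1]. Combining it with (4.3) yields (1.1), with

$$
\dim G=\sum_{(s,t)}D^{d+2}_{s-1,t},\qquad P=\sum_{\varepsilon=+1}P_{s,t}-\sum_{\varepsilon=-1}\big(P_{s,t}+D^{d+2}_{s-1,t}\big).
\tag{5.14}
$$

The result also constrains the algebra. Its invariant form is nondegenerate, with signature fixed by the kinetic signs. If there are finitely many gauge fields, all with $\varepsilon=+1$, and their Killing modes form a real Lie algebra, then that algebra is compact, as in Yang–Mills theory.

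## 6 Sums over spins

The gauge fields of PM higher spin gravities come in towers of fixed $r=s-1-t$, with $t=0,1,2,\dots$ [10,18]. For the massless tower $r=0$, Giombi and Sun [5] found that $P$ and $\dim G$ both vanish in dimensional regularization. For its even-spin truncation they found $P=-\dim G$. Both statements extend to every $r$.

Let $h_n=D^N_{n,0}$ be the coefficient of $z^n$ in $(1+z)/(1-z)^{N-1}$. The determinant formula for orthogonal characters [19] gives the following identity of polynomials in $N$:

$$
D^N_{n,l}=h_n(h_l+h_{l-2})-h_{l-1}(h_{n+1}+h_{n-1}).
$$

The sum along a tower therefore telescopes:

$$
\sum_{t=0}^{Q}D^N_{t+r,t}=h_{Q+r}h_Q-h_{Q+r+1}h_{Q-1}.
\tag{6.1}
$$

Since $h_Q=O(Q^{{\rm Re}\,N-2})$, the infinite series converges absolutely to zero for ${\rm Re}\,N<\frac32$. Its analytic continuation in $N$ vanishes identically. Applying this to both terms of (1.3) gives

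$$
\sum_{t\geq0}P_{t+r+1,t}=0,\qquad \sum_{t\geq0}D^{d+2}_{t+r,t}=0 .
\tag{6.2}
$$

In this scheme, a complete tower with a common kinetic sign contributes neither a phase nor a power of $G_N$. Any massive fields in the theory must be counted separately.

For the truncation, (A.3) gives

$$
P_{s,t}+D^{d+2}_{s-1,t}=D^{d+3}_{s-1,t}+D^{d+3}_{s-2,t-1}.
\tag{6.3}
$$

Summing the right side over even $s$ at fixed $r$ produces each term of (6.1) once, with $N=d+3$. Hence the regularized sum of $P_{s,t}$ over even spins is minus that of $D^{d+2}_{s-1,t}$, on every tower.

## 7 Discussion and outlook

We have derived the determinants, phase and group volume normalization for symmetric gauge fields of every spin and depth. The derivation also explains the symmetry of the determinants under $s\leftrightarrow t$ noticed in [1]: the coefficients $y_k$ and the eigenvalues $\delta_{n,l}$ are symmetric in $c_s$ and $c_*$.

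The invariance argument of section 5.3 used only the operators $K$ and $R$. The symmetry type of the tensors entered in constructing the monopoles and evaluating $\beta$. Extending those two steps to mixed-symmetry and fermionic fields is a natural next problem. The meaning of ${\rm Vol}(G)_{\rm can}$ for infinite-dimensional or noncompact $G$ remains open.

## A Conventions and definitions

**Tensors.** The sphere radius and the mass scale in the measure are set to one. A symmetric tensor is a homogeneous polynomial in an auxiliary vector $u$. We write $\langle f,g\rangle=f(\partial_u)g(u)$, $|f|^2=\langle f,f\rangle$ and $(f,g)=\int_{S^{d+1}}\langle f,g\rangle$, summed over components when there are several. On a traceless tensor $\xi$ of rank $k$,

$$
[\nabla\cdot\partial_u,u\cdot\nabla]\xi=\big(\nabla^2+k(k+d-1)\big)\xi,\qquad \partial_u^2\,u\cdot\nabla\xi=2\nabla\cdot\partial_u\xi,\qquad \partial_u^2u^2\xi=2(d+2k+1)\xi .
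\tag{A.1}
$$

**Harmonics** [1,20]. A traceless field of rank $k$ contains the $O(d+2)$ representation $(n,l)$ with multiplicity

$$
T_k(n,l)=\begin{cases}1,&l\leq k\leq n,\\0,&\text{otherwise.}\end{cases}
\tag{A.2}
$$

On such a field $C=-\nabla^2+k(k+d-1)$, with eigenvalue $n(n+d)+l(l+d-2)$. The transverse modes have $l=k$, and the eigenvalues of the transverse traceless Laplacian $-\nabla^2_{(k)}$ are $\lambda_{n,k}=n(n+d)-k$. We set $D^N_{a,b}=0$ unless $a\geq b\geq0$. The branching rule reads

$$
D^{d+3}_{a,b}=\sum_{n=b}^a\sum_{l=0}^bD^{d+2}_{n,l}.
\tag{A.3}
$$

**Determinants.** The extended determinant of [1,2] is

$$
\det\nolimits_{-1}\big|-\nabla_{(k)}^2+x\big|=\prod_{n\geq k}|\lambda_{n,k}+x|^{D^{d+2}_{n,k}}\ \prod_{l=0}^{k-1}|\lambda_{l-1,k}+x|^{-D^{d+2}_{k-1,l}} .
\tag{A.4}
$$

A prime means that vanishing eigenvalues are omitted.

**Measure and phase.** We follow [1]. Each coefficient in an orthonormal expansion of a field or parameter has measure $dc/\sqrt{2\pi}$. For massless fields, our normalization is the choice ${\rm g}_s^2=s!$ made there. Every negative mode of the gauge-invariant action is rotated in the same direction and gives a factor $i$. The opposite direction conjugates all phases.

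A *local constant* is a factor $\prod_{n,l}x^{T_k(n,l)D^{d+2}_{n,l}}$ with $x$ independent of $(n,l)$. It runs over the full spectrum of a local field and is absorbed into bare couplings. All path integrals are stated modulo such factors. The remaining finite products are unambiguous in this prescription, because at large $n$ the $T_k$ are linearly independent functions of $l$.

## B The weighted norm of a Killing mode

Here we derive (5.12) from (5.11). Set $r=s-1-t$, $L=X\cdot\partial_U$ and $L^\dagger=U\cdot\partial_X$, with $X,U\in\mathbb R^{d+2}$.

### Embedding space form

The representation $(s-1,t)$ is realized on polynomials $\mathbf a(X,U)$ of degree $t$ in $X$ and $s-1$ in $U$ that satisfy

$$
\partial_X^2\mathbf a=\partial_X\cdot\partial_U\mathbf a=\partial_U^2\mathbf a=L^\dagger\mathbf a=0 .
\tag{B.1}
$$

Each $L^q\mathbf a$ is harmonic in $X$ and in $U$, and

$$
L^\dagger L^q\mathbf a=q(r-q+1)L^{q-1}\mathbf a,\qquad L^{r+1}\mathbf a=0 .
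\tag{B.2}
$$

Let $[b]_0$ be the traceless part of the restriction of $b$ to $X^2=1$, $X\cdot U=0$. Then $[L^r\mathbf a]_0$ is a transverse traceless harmonic of type $(s-1,t)$.

On restricted polynomials, $u\cdot\nabla$ acts as $L^\dagger-U^2L$. Hence $[u\cdot\nabla[b]_0]_0=[L^\dagger b]_0$. Put $\bar k=s-1-k$. The traceless parts of $Ra=0$ then give

$$
a_k=A_k[L^{\bar k}\mathbf a]_0,\qquad \frac{A_{k+1}^2}{A_k^2}=\frac{\bar k^2(k+1-t)^2}{y_{k+1}}=\frac{\bar k\,(k+1-t)(d+2k+1)}{(s+k+d-1)(k+t+d-1)} .
\tag{B.3}
$$

We normalize $A_{s-1}=1$.

### Pointwise norm

We claim that on $X^2=1$,

$$
\langle a,a\rangle=\sum_{q=0}^r\kappa_q\,|L^q\mathbf a|^2,\qquad \kappa_q=2^q\Big(t+\frac d2-1\Big)_q\,\frac{(r-q)!}{q!\,r!},
\tag{B.4}
$$

where the norms on the right contract all $d+2$ components of $U$.

Fix $X$. Let $b(U)$ be harmonic of degree $n$ and have spin $k$ under the stabilizer $SO(d+1)$ of $X$. The difference of the $SO(d+2)$ and $SO(d+1)$ Casimirs gives

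$$
\big(n(n+d)-k(k+d-1)\big)|b|^2=\sum_I\big|(U_IL-X\cdot U\,\partial_{U_I})b\big|^2=n|b|^2+(2n+d-2)|Lb|^2 .
$$

Decompose $\mathbf a=\sum_k\mathbf a^{(k)}$ by spin. The operator $L$ preserves spin, and iterating the last identity gives

$$
|L^q\mathbf a^{(k)}|^2=N_q(k)\,|\mathbf a^{(k)}|^2,\qquad N_q(k)=\prod_{i=0}^{q-1}\frac{(\bar k-i)(s+k+d-2-i)}{2s+d-4-2i}.
\tag{B.5}
$$

Only $t\leq k\leq s-1$ occur, because $L^{r+1}\mathbf a=0$.

Since $[L^{\bar k}\mathbf a]_0=L^{\bar k}\mathbf a^{(k)}$, the left side of (B.4) is $\sum_kw_k|\mathbf a^{(k)}|^2$ with $w_k=A_k^2N_{\bar k}(k)$. From (B.5),

$$
\frac{N_{\bar k-1}(k+1)}{N_{\bar k}(k)}=\frac{s+k+d-1}{\bar k\,(d+2k+1)} .
$$

Together with (B.3), this gives

$$
\frac{w_{k+1}}{w_k}=\frac{k+1-t}{k+t+d-1},\qquad w_k=\frac{(k+t+d-1)_{\bar k}}{(k+1-t)_{\bar k}} .
\tag{B.6}
$$

On the right side of (B.4), the coefficient of $|\mathbf a^{(k)}|^2$ is the terminating series

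$$
\sum_{q=0}^{\bar k}\kappa_qN_q(k)={}_3F_2\!\left(\begin{matrix}-\bar k,\ \ t+\frac d2-1,\ \ 2-s-k-d\\ -r,\ \ 2-s-\frac d2\end{matrix};1\right).
$$

The Pfaff–Saalschütz formula [21] states that

$$
{}_3F_2\!\left(\begin{matrix}-n,\ x,\ y\\ z,\ \ 1+x+y-z-n\end{matrix};1\right)=\frac{(z-x)_n(z-y)_n}{(z)_n(z-x-y)_n}.
$$

It evaluates our series as

$$
\frac{(2-s-\frac d2)_{\bar k}\,(k+t+d-1)_{\bar k}}{(-r)_{\bar k}\,(k+\frac d2)_{\bar k}}=w_k ,
$$

which proves (B.4).

### Integration for $d\geq5$

Let $g(Y)$ be homogeneous of degree $2p$, and define $I_n=\int\sin^{2n}\theta\,\cos^{d-2+2p}\theta\,d\theta$ along the contour of $\mathcal M$. Integration by parts gives $(2n+1)I_n=(2n+d+2p)I_{n+1}$. Using this at $n=-1$ and $n=0$,

$$
\int_{\mathcal M}\frac g{\rho^4}=-2\,(d+2p)(d+2p-2)\int_{S^{d+1}}g .
\tag{B.7}
$$

For $d\geq5$, we can choose $z_1,z_2$ spanning a null plane in the complexified $Y$ directions. Take $\mathbf a$ to be the real part of

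$$
(z_1\cdot U)^r\,(z_1\cdot X\;z_2\cdot U-z_2\cdot X\;z_1\cdot U)^t .
$$

This solves (B.1) and is $SO(3)$-invariant. Each $|L^q\mathbf a|^2$ is homogeneous of degree $2(t+q)$ in $Y$. Define

$$
J_q=\kappa_q\int_{S^{d+1}}|L^q\mathbf a|^2,\qquad \Lambda_q=(d+2t+2q)(d+2t+2q-2).
$$

For a harmonic polynomial $b$ of degree $p$ in $X$, the sphere average of $b^2$ is $b(\partial_X)b(X)$ divided by $(d+2)(d+4)\cdots(d+2p)$. With (B.2), this gives

$$
\frac{J_{q+1}}{J_q}=\frac{\kappa_{q+1}}{\kappa_q}\,\frac{(q+1)(r-q)}{d+2t+2q+2}=\frac{\Lambda_q}{\Lambda_{q+1}} .
$$

So $\Lambda_qJ_q$ is independent of $q$. The sum of the $1/\Lambda_q$ telescopes, and we obtain

$$
-\frac{1}{2(a,a)}\int_{\mathcal M}\frac{\langle a,a\rangle}{\rho^4}=\frac{\sum_q\Lambda_qJ_q}{\sum_qJ_q}=\frac{r+1}{\sum_{q=0}^r\Lambda_q^{-1}}=(d+2s-2)(d+2t-2).
\tag{B.8}
$$

By (5.11) and Schur's lemma, this proves (5.12) for $d\geq5$. In those dimensions, the two ends of (B.8) are consequently equal for every real $SO(3)$-invariant Killing mode.

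### The cases $d=3,4$

Consider solutions of (B.1) invariant under the $O(d)$ acting on the first $d$ coordinates. They are polynomials in $X_{d+1},X_{d+2},U_{d+1},U_{d+2}$ and the three scalar products formed from the remaining components. These seven variables are algebraically independent.

In these variables, (B.1) is a finite linear system with coefficients polynomial in $d$. By branching, it has a nonzero solution for every integer $d\geq3$. It therefore has a solution whose coefficients are real polynomials in $d$ with no common zero.

For this solution, (B.4) makes $\langle a,a\rangle$ a polynomial in $X_{d+1},X_{d+2}$ and $d$. The sphere average of each monomial is rational in $d$ and regular for $d>0$. By (B.7), the same is true with the weight $\rho^{-4}$. Thus

$$
\frac1{{\rm Vol}(S^{d+1})}\left[\int_{\mathcal M}\frac{\langle a,a\rangle}{\rho^4}+2(d+2s-2)(d+2t-2)\,(a,a)\right]
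$$

is given by a single rational function of $d$ at all integers $d\geq3$. It vanishes for every $d\geq5$, and hence also at $d=3,4$. Since $a\neq0$ there, and section 5 applies in those dimensions, (5.12) follows.

## References

[1] Y. T. A. Law, "A Compendium of Sphere Path Integrals," JHEP 12 (2021) 213, arXiv:2012.06345.

[2] D. Anninos, F. Denef, Y. T. A. Law and Z. Sun, "Quantum de Sitter horizon entropy from quasicanonical bulk, edge, sphere and topological string partition functions," JHEP 01 (2022) 088, arXiv:2009.12464.

[3] Y. T. A. Law, "De Sitter Horizon Edge Partition Functions," arXiv:2501.17912.

[4] Y. T. A. Law and V. Lochab, "Horizon Edge Partition Functions in $\Lambda>0$ Quantum Gravity," arXiv:2603.20913.

[5] S. Giombi and Z. Sun, "The phase of de Sitter higher spin gravity," arXiv:2601.15257.

[6] C. Baracco and V. A. Letsios, "Sphere path integrals for fermionic gauge fields," arXiv:2609.19275.

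[7] A. A. Tseytlin, "On partition function and Weyl anomaly of conformal higher spin fields," arXiv:1309.0785; "Weyl anomaly of conformal higher spins on six-sphere," arXiv:1310.1795.

[8] R. R. Metsaev, "BRST invariant effective action of shadow fields, conformal fields, and AdS/CFT," arXiv:1407.2601.

[9] E. Joung and M. Taronna, "Cubic-interaction-induced deformations of higher-spin symmetries," arXiv:1311.0242.

[10] E. Joung and K. Mkrtchyan, "Partially-massless higher-spin algebras and their finite-dimensional truncations," arXiv:1508.07332.

[11] Yu. M. Zinoviev, "On massive high spin particles in (A)dS," arXiv:hep-th/0108192.

[12] E. D. Skvortsov and M. A. Vasiliev, "Geometric formulation for partially massless fields," arXiv:hep-th/0601095.

[13] J. Polchinski, "The phase of the sum over spheres," Phys. Lett. B 219 (1989) 251.

[14] P. Saad, S. H. Shenker and D. Stanford, "A semiclassical ramp in SYK and in gravity," arXiv:1806.06840.

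[15] C. Bunster, S. Cnockaert, M. Henneaux and R. Portugues, "Monopoles for gravitation and for higher spin fields," arXiv:hep-th/0601222.

[16] K. Hinterbichler and R. A. Rosen, "Partially massless monopoles and charges," arXiv:1507.00355.

[17] G. Barnich and F. Brandt, "Covariant theory of asymptotic symmetries, conservation laws and central charges," arXiv:hep-th/0111246.

[18] C. Brust and K. Hinterbichler, "Partially Massless Higher-Spin Theory," arXiv:1610.08510.

[19] W. Fulton and J. Harris, *Representation Theory: A First Course*, Springer (1991), §24.2.

[20] A. Higuchi, "Symmetric tensor spherical harmonics on the $N$-sphere and their application to the de Sitter group $SO(N,1)$," J. Math. Phys. 28 (1987) 1553.

[21] G. E. Andrews, R. Askey and R. Roy, *Special Functions*, Cambridge University Press (1999), §2.2.
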